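# Relativistic chaotic scattering: vanishing of the trapped fraction and ultrarelativistic scaling laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the trapped trajectories of the relativistic Hénon-Heiles system. When the energy above the rest energy is at least 336, we prove that the bounded orbits form a uniformly hyperbolic set, whatever the speed of light. The trapped fraction is then exactly zero and the decay law is exponential. In particular, at every Newtonian energy almost all particles escape once $\beta$ exceeds an explicit value. As $\beta\to1$, however, the escape becomes slower. The decay rate tends to zero, the mean residence time grows as $(1-\beta^2)^{-1/6}$ with an exact constant, and the multiplier of the Lyapunov orbits diverges.

## I. INTRODUCTION

In *chaotic scattering*, a particle moves irregularly in a bounded region for some time and then leaves through one of several exits [1]. The long-time statistics depend on the orbits that never leave. If they include KAM islands, a positive fraction $F$ of the initial conditions is trapped. If they form a hyperbolic set, $F=0$ and the population decays exponentially.

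Relativistic effects on this picture have been explored numerically in the Hénon-Heiles system. Bernal, Seoane and Sanjuán [2] observed that the islands disappear as $\beta=v/c$ grows, and fitted a decay rate that increases quadratically with $\beta$. Decay laws were examined further in Ref. [3]. Blesa, Bernal, Seoane and Sanjuán [4] fitted linear and quadratic laws to $F$, and inferred from their basins that trapping ceases at large $\beta$.

On the rigorous side, Churchill, Pecelli and Rod [5] constructed periodic orbits and chaotic subsystems of the Newtonian model. Barrio and Wilczak [6] proved, with computer assistance, that islands survive at energies usually called hyperbolic. Baranzini and Canneori [7] recently obtained symbolic dynamics for a relativistic two-centre problem.

However, excluding islands requires control of *all* bounded orbits, and a finite grid can miss small ones. We know of no proof that $F$ vanishes in the relativistic system. Nor can this be deduced by perturbing the Newtonian system, because the limit $\beta\to1$ is singular.

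Here we prove that $F=0$ above an energy that does not depend on $c$ (Theorem 1), and derive the scaling laws of the limit $\beta\to1$ (Theorem 2). Section II presents the model. Section III locates the bounded orbits, and Sec. IV proves their hyperbolicity. The dependence on $\beta$ is treated in Sec. V, and Sec. VI discusses the results.

## II. MODEL DESCRIPTION

The Hamiltonian is
$$H=\sqrt{c^4+c^2p^2}+V,\qquad V=\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3 .$$
Let $E=H-c^2$ and $W=E-V$. On the energy surface,
$$\gamma=1+W/c^2,\qquad p^2=\Pi(W):=2W+W^2/c^2\ge\gamma W .$$
Put $\eta=y+\frac12$ and $Z=y^2-y-x^2$. With primes denoting derivatives in proper time $s$,
$$x'=p_x,\quad y'=p_y,\quad p_x'=-2\gamma\eta x,\quad p_y'=\gamma Z. \tag{1}$$
This is zero-energy Newtonian motion in the potential $U=-\Pi(W)/2$, a standard reduction (see Ref. [7]). We also have
$$W=W_*(y)+\eta Z,\qquad W_*=E-\tfrac23y^3+\tfrac12y. \tag{2}$$

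The symmetries of $V$ give six coordinate systems, called *frames*, in which Eq. (1) holds. In each, the half-axis $x=0$, $y>0$ is an *exit ray*. The three rays bound three sectors. In a sector we use coordinates with $|w|\le\sqrt3u$ and
$$V=\tfrac12(u^2+w^2)+\tfrac13u^3-uw^2 .$$
The frames of its two rays are
$$x_\pm=\tfrac{\sqrt3}2u\mp\tfrac12w,\qquad y_\pm=\tfrac12u\pm\tfrac{\sqrt3}2w .$$

Let $L$ be the positive root of $W_*$. The scattering region $D$ is the triangle where $y\le L$ in every frame. For $E>1/6$, Eq. (2) gives $Z\ge0$ beyond its sides, so a particle that leaves never returns. Let $S(t)$ be the Liouville fraction of the states over $D$ that are still there at laboratory time $t$, and let $F=\lim_{t\to\infty}S(t)$. For $E\le1/6$ the well is closed and $F=1$.

We read the parametrization of Ref. [4] as follows. A particle starts from the origin with speed $v=\sqrt{2E_N}$, and $c=v/\beta$. Hence
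$$E=\frac{2\gamma_0^2}{\gamma_0+1}E_N,\qquad \gamma_0=(1-\beta^2)^{-1/2}. \tag{3}$$

In Secs. III and IV, $c>0$ is arbitrary and $E\ge336$. We write
$$E=\tfrac53Y^3-\tfrac12Y^2-Y,\qquad b=Y+\tfrac12,\qquad A=E+2,$$
so that $Y\ge6$ and $\frac{14}9Y^3\le E\le\frac53Y^3$. Finally, $K$ is the set of states whose orbit is bounded in both time directions. It is invariant under the symmetries and under time reversal.

## III. ESCAPES IN PHYSICAL SPACE $(x,y)$

We begin with two escape criteria. Define
$$z=\eta^2-\tfrac14x^2,\qquad G=\tfrac12z'=\eta p_y-\tfrac14xp_x,$$
$$B(z)=\tfrac14\int_z^{b^2}\Pi\big(A(1-\zeta^2/b^4)\big)\,d\zeta .$$

**Lemma 1.** *At a point of $K$ with $\eta>|x|/2$, we have $z\le b^2$ and $G^2\le B(z)$.*

*Proof.* Let $\omega=E-\frac53y^3+\frac12y^2+y$, which is negative and decreasing for $y>Y$. Equation (1) gives
$$G'=\tfrac54p_y^2-\tfrac12\omega+\frac{W^2-2W\omega}{4c^2}.$$
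Thus $G'\ge-\Pi(\omega)/4$ if $\omega\ge0$, and $G'\ge-\omega/2$ if $\omega\le0$.

The function $P=A-\omega$ satisfies
$$\eta\,dP/dy-4P=-\tfrac53y^3+\tfrac72y^2+\tfrac52y-\tfrac{17}2<0\qquad(\eta>0).$$
So $P/\eta^4$ decreases, and $\omega\le A(1-\eta^4/b^4)$ for $\eta\le b$. Since $\eta^2\ge z$, it follows that $G'\ge dB/dz$ for $z\le b^2$.

By time reversal, assume $G\ge0$. If $z>b^2$, then $G'$ stays above a positive constant and the orbit escapes. If $z\le b^2$ and $G^2>B(z)$, then $G^2-B(z)$ is nondecreasing until $z$ exceeds $b^2$, and again the orbit escapes. ∎

Consequently, in every frame,
$$y^2\le Y^2+x^2/4\quad\text{on }K\cap\{y\ge0\}. \tag{4}$$
In particular $K$ is compact. A point of $K$ with $|x|\le y$ has $y\le\bar y:=2Y/\sqrt3$. Moreover,
$$E-\tfrac23\bar y^3-2\bar y^2-\tfrac12\bar y\ge Y(0.64Y^2-3.17Y-1.58)>0. \tag{5}$$
So at such a point $W>0$, and $W\ge\eta Z$ by Eq. (2). Also $\bar y<L$, so $K$ lies over the interior of $D$.

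**Lemma 2.** *No point of $K$ has $0\le x\le y$, $p_x\ge0$ and a velocity within $44.5^\circ$ of the positive $y$ direction.*

*Proof.* For $|x|\le\min(y,\bar y)$ we have
$$W+\eta Z=E+\tfrac43y^3-y^2-\tfrac12y-(2y+1)x^2>0 .$$
This follows from Eq. (5) for $y\le\bar y$, and the expression increases with $y$ beyond $\bar y$. Hence $\gamma Z$ is a decreasing function of $x^2$ in this region.

Suppose first that $p_x=0$, at $x=X$. We use a comparison of Sonin type. The function $\Delta=p_y^2-\Pi(W(X,y))$ starts at zero, and
$$\Delta'=2p_y\,[(\gamma Z)(x,y)-(\gamma Z)(X,y)].$$
If $X=0$, then $x$ and $\Delta$ remain zero. If $X>0$, then $|x|$ initially decreases and $\Delta$ becomes positive. Since $\Delta>0$ forces $|x|<X$, both inequalities persist. The minimum of $W(X,y)$ over $y\ge X$ occurs where $Z\le0$, so it is positive. Thus $p_y$ stays bounded away from zero and the orbit escapes.

Now let $p_x>0$ and $\tan\vartheta=p_x/p_y$. While $0\le x\le y$ and $0\le\vartheta\le45^\circ$,
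$$\frac{d\vartheta}{dy}=\frac{\gamma}{p^2}(-2\eta x-Z\tan\vartheta)\le\frac{(y-y^2)_+}{W}.$$
For $y\le1$ we have $W\ge334$, so $\vartheta$ grows by less than $0.03^\circ$. Therefore $\vartheta<45^\circ$ and $x\le y$ persist until $p_x=0$, which is the previous case. If $p_x$ never vanishes, $y$ is unbounded. ∎

Every direction is, up to time reversal, within $30^\circ$ of an exit ray. So orbits of $K$ avoid the origin, and they cross the rays at angles greater than $44.5^\circ$.

They also cross infinitely often in both time directions. Otherwise a compact invariant set would lie inside an open sector. At its point closest to a ray, $x>0$ would be minimal while $x''<0$, which is impossible.

We call the arc between consecutive crossings a *passage*. By the bound on the angle, $p_u>0$ at its start and $p_u<0$ at its end. In each passage we choose a *summit*, where $u$ takes its maximum $m$.

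**Lemma 3.** *Every summit has $m>m_*:=1.28Y-0.16$ and $|w|<0.53Y$.*

*Proof.* By symmetry, assume $w\ge0$ and $p_w\ge0$ at the summit, and use the frame $(x_+,y_+)$. There $p_x=-|p|/2$ and $p_y=\sqrt3|p|/2$.

*Low summits.* Suppose $m+\frac12\le0.8Y$. Along the passage,
$$W\ge E-\tfrac13(0.8Y)^3\ge1.384Y^3 .$$
Write $(p_u,p_w)=|p|(-\sin\varphi,\cos\varphi)$. Since $p_x$ decreases after the summit, $\varphi>-30^\circ$. While $0\le\varphi\le14.5^\circ$,
$$\frac{d\varphi}{dw}=\frac\gamma{p^2}(V_u+V_w\tan\varphi)\le\frac{[(m+\frac12)^2-w^2]_+}{W}.$$
Here we used $V_w=w(1-2u)\le\sqrt3/8$. Integration gives
$$\varphi\le\tfrac23(0.8)^3/1.384\ \text{rad}<14.2^\circ .$$
So $w$ keeps increasing, and the passage meets the ray at an angle $30^\circ+\varphi<44.5^\circ$. This contradicts Lemma 2.

*Intermediate summits.* Suppose $0.8Y-\frac12\le m\le m_*$. Then $m\ge4.3$, and $\mu=(m+0.8)/b$ lies in $[0.784,1.28]$. For fixed $u=m$, the quantities $G/|p|$, $z$ and $W$ increase with $w$. Evaluating them at $w=0$ gives
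$$G\ge\tfrac{5\sqrt3}{16}\mu b|p|,\qquad z\ge\frac{\mu^2b^2}{16},\qquad W\ge\theta A,\qquad\theta:=1-\frac{\mu^3}4 .$$
The last bound follows from
$$\tfrac13m^3+\tfrac12m^2+2\le\tfrac13(m+0.55)^3\le\tfrac13\mu^3(Y+0.305)^3\le\tfrac14\mu^3A .$$
Integrating the polynomial in $B$, we obtain
$$\frac{256}{b^2}(G^2-B)\ge2A\,[\mu^2(75\theta+4)-42.7]+\frac{A^2}{c^2}[\mu^2(75\theta^2+4)-34.2].$$
The functions $\mu^2(75\theta+4)$ and $\mu^2(75\theta^2+4)$ have derivatives $158\mu-93.75\mu^4$ and $2\mu(300\theta^2-225\theta+4)$. Each first increases and then decreases on the interval. The first exceeds $43$ at both endpoints, and the second exceeds $34.3$. So $G^2>B$ for every $c$, contradicting Lemma 1.

Hence $m>m_*\ge1.25Y$. Equation (4) reads $u^2+10\sqrt3\,u|w|+11w^2\le16Y^2$, which gives $|w|<0.53Y$. ∎

The computation with $\mu=1.28$ also shows that
$$W\ge0.475A\quad\text{for }\tfrac12\le u\le m_*. \tag{6}$$

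**Lemma 4.** *Between a crossing and either adjacent summit, $y>1/2$ in the frame of the crossed ray.*

*Proof.* At both summits, Lemma 3 gives $y>0.16Y>1/2$. Suppose $y$ has a minimum at most $1/2$ between them. There $p_y=0$ and $Z\ge0$, so $y\le0$. The point belongs to one of the two sectors adjacent to the ray, and so it lies within $30^\circ$ of another exit ray. Its velocity, reversed if necessary, points away from that ray at an angle of $30^\circ$. This contradicts Lemma 2. ∎

## IV. ESCAPES IN PHASE SPACE $(y,p_y)$

We now take the exit rays as a Poincaré section, with coordinates $(y,p_y)$, and put $Q=\delta y\,\delta p_y$. We use the invariant-cone method [8].

Consider a variation at fixed energy, along an arc where $\eta>0$ and
$$N:=p_x^2+2\gamma\eta x^2>0 .$$
Adding a multiple of the vector field, we can arrange that $(\delta x,\delta p_x)=\sigma(x,p_x)$. On a ray this means $\delta x=0$. Energy conservation gives $N\sigma=\gamma Z\delta y-p_y\delta p_y$.

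The normalized variation obeys the linearization of Eq. (1) plus $\nu$ times the vector field. The equations for $\delta x$ and $\delta p_x$ give $N\nu=-2x^2\delta(\gamma\eta)$. The other two become
$$\delta y'=\alpha\,\delta y+k_1\delta p_y,\qquad\delta p_y'=k_2\delta y-\alpha\,\delta p_y, \tag{7}$$
where
$$\alpha=-\frac{2x^2p_y}{N}\Big(\gamma+\frac{\eta Zp_x^2}{c^2N}\Big),\qquad k_1=1-\Big(\frac{2\eta x^2p_y}{cN}\Big)^2,$$
$$k_2=\gamma\Big(2y-1-\frac{4\gamma x^2Z}{N}\Big)+\Big(\frac{Zp_x^2}{cN}\Big)^2 .$$
Since $N\ge2\gamma\eta x^2$, for $y>1/2$ we have
$$k_1\ge1-\frac{p_y^2}{c^2\gamma^2}>0,\qquad k_2\ge\gamma\min\Big(2y-1,\,1+\frac{2x^2}\eta\Big)>0. \tag{8}$$
Thus, along any arc in $y>1/2$, the transition matrix of Eq. (7) has positive entries.

**Lemma 5.** *A nonzero variation with $Q\ge0$ at the start of a passage has $Q>0$ at its end.*

*Proof.* If the passage returns to the same ray, this follows from Lemma 4 and Eq. (8). So let it run from the ray of frame $+$ to the ray of frame $-$. Suppose that a nonzero variation has $Q\ge0$ at the start and $Q\le0$ at the end. Reflection combined with time reversal preserves this situation, so we may assume $w\le0$ at the summit.

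*Step 1: a point at which to change frames.* Before the summit $y_+>1/2$, so $w\le0$ implies $u>1$. If $p_w\ge0$ at the summit, the equation $w''=\gamma(2u-1)w$ would keep $w\le0$ backwards to the start, which is false. Hence $p_w<0$ there. By Eq. (1) and Lemma 4, $p_{x_+}>0$ up to the summit and $p_{x_-}<0$ afterwards. In particular $p\ne0$ throughout.

Between the last zero of $w$ and the summit we have $y_-\ge y_+>1/2$. So on this arc $V_u>0$, $V_w\ge0$ and $p_u\ge0$. Then $V'\ge0$ at its start and $V'\le0$ at its end, so $V'=0$ at some time $s_1$.

We claim that $p_{x_-}(s_1)<0$. Otherwise $p_u>0$, and $V'=0$ gives $p_w<0$, so $p_{y_-}>0$. In frame $-$, the condition $V'=0$ reads $2\eta xp_x=Zp_y$. Thus $Z\ge0$ and $x<y$. Also $x>y/\sqrt3$, because $y_+>0$. It follows that $p_x/p_y\le1/\sqrt3$, contradicting Lemma 2.

*Step 2: the normal displacement has no zero.* Let $\xi=p_x\delta y-p_y\delta x$. In frame $+$, after a change of sign if necessary, $\delta y$ and $\delta p_y$ are positive from just after the start until $s_1$. The identity
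$$N\xi=(p_x^3+\gamma xV')\,\delta y+xp_y^2\,\delta p_y$$
shows that $\xi(s_1)>0$.

At a zero of $\xi$ we have $(\delta x,\delta y)=\lambda p$ for some $\lambda$. Energy conservation then gives $\delta p-\lambda p'=\xi'(-p_y,p_x)/p^2$. Multiplying the first component by $xp_y$ yields
$$N\delta y=-xp_y^2\,\xi'/p^2 .$$
So $\xi'<0$ at every zero, and therefore there is no zero before $s_1$. The same argument, run backwards in frame $-$, excludes zeros after $s_1$.

The passage is a geodesic of the Jacobi metric $\Pi(W)(dx^2+dy^2)$, and $\xi$ is a normal Jacobi field without interior zeros. By Jacobi's criterion, the second variation of length is nonnegative for deformations supported in the interior.

*Step 3: a deformation with negative second variation.* Put
$$a=\tfrac49(m_*+\tfrac12),\qquad f=u+\tfrac12-a,\qquad\hat w=(w^2+\tfrac14)^{1/2}.$$
Then $V_u=(a+f)^2-\hat w^2$ and $0.568Y<a<0.595Y$. At both ends of the passage, Eq. (4) gives $u\le Y/2$, so $f<0$. At the summit, Lemma 3 gives $f>5a/4$ and $\hat w<a$.

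Deform the path by $f$ in the $u$ direction, on the interval around the summit where $f>0$. The second variation is
$$I=\int\Big[p_u^2-f^2U_{uu}-\frac{(p_u^2+fU_u)^2}{p^2}\Big]ds,$$
with $U_u=\gamma V_u$ and $U_{uu}=\gamma V_{uu}-V_u^2/c^2$. Integration by parts gives $\int p_u^2\,ds=\int\gamma fV_u\,ds$. Set $C=p_u^2/p^2$. Using $\gamma^2/p^2\ge1/c^2$ and $p^2\ge\gamma W$, we get
$$I\le\int\gamma\,\Theta\,ds,\qquad\Theta=f(a^2-f^2-\hat w^2)-2CfV_u-C^2W .$$
We show that $\Theta\le0$, in three cases.

(i) Suppose $V_u\ge0$ and $f^2+\hat w^2\ge a^2$. Then $\Theta\le0$ immediately, and the inequality is strict near the summit.

(ii) Suppose $V_u<0$. In the frame of the nearest ray, $V_u=\sqrt3\eta x-Z/2$, so $Z>2|V_u|$ and $x<y$. Since $Z\le\eta^2$, $W\ge\eta Z$ and $V_{uu}\ge\eta$, we have $V_u^2\le WV_{uu}/4$. Hence
$$\Theta=(2C-1)f|V_u|-f^2V_{uu}-C^2W\le Cf|V_u|-f^2V_{uu}-C^2W\le0 .$$

(iii) Suppose $f^2+\hat w^2<a^2$. Along the arc from this point to the summit, $|w|$ is convex, so $\hat w<a$ and $V_u\ge2af+f^2>0$. Therefore $u$ is monotone on the arc and $p_u^2=2\int_u^m\gamma V_u\,du$. By Eq. (6),
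$$p_u^2\ge2\Big(1+\frac{0.475A}{c^2}\Big)J(f),\qquad J(f)=\int_f^{5a/4}(2a\tau+\tau^2)\,d\tau .$$
At the point itself, $W\le E+\frac23a^3\le\min(1.091A,\,9.8a^3)$. Thus, for every $c$,
$$CW=\frac{p_u^2}{2+W/c^2}\ge0.87J(f).$$
Take units in which $a=1$. Then $J(3/4)>1.51$ and $J(1)>0.88$. So $CW\ge j$, where $j=1.3$ for $f\le3/4$ and $j=0.75$ for $3/4<f<1$. Consequently
$$9.8\,\Theta\le f(1+f)\,[\,9.8(1-f)-2j(1+f)\,]-j^2 .$$
In the first range, $f(1+f)(7.2-12.4f)<1.4<j^2$. In the second, the bracket is $8.3-11.3f<0$.

Hence $I<0$, contradicting Step 2. ∎

The set $K$ contains a Lyapunov orbit in each exit, as a shooting argument in the spirit of Ref. [5] shows.

**Lemma 6.** *In each frame there is a periodic orbit, symmetric in $x$, that lies in $1\le y\le L+1$ and comes to rest twice per period. At the rest points, $|x|$ and $y$ are comparable to $Y$.*

*Proof.* Release particles from rest on the curve $W=0$, $x>0$, at heights $y_0\ge R/2$, where $R^2/2+R^3/3=E$. Consider those that keep $y>1/2$ until one of two events: they pass $y=L+1$ before $x$ vanishes, or they reach the first zero of $x$ with $p_y>0$.

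Their initial heights form an open set containing all large $y_0$. Until the event they satisfy $y\ge1$, because $Z\ge0$ at an interior minimum of $y$. Heights near $R/2$ are therefore excluded, since the orbit released at $R/2$ runs straight to the origin.

The orbit released at the infimum of this set does not belong to it. It cannot touch $y=L+1$ without passing it, because $Z>0$ there. By continuity it stays in $1\le y\le L+1$ until $x=0$, which occurs because $x''\le-3x$. At that moment $p_y\ge0$ by continuity, and so $p_y=0$. Reflection closes the orbit. The last claim follows from $V=E$ and $R/2\le y_0\le L+1$. ∎

**Theorem 1.** *For every $c>0$ and $E\ge336$, the set $K$ is a nonempty, compact, uniformly hyperbolic set. Moreover $F=0$, and the decay rate*
$$\kappa=-\lim_{t\to\infty}t^{-1}\ln S(t)$$
*exists and is positive.*

*Proof.* By Lemma 5, the derivative $M$ of the return map on $K$ has four nonzero entries of the same sign. Its determinant is 1. So $M$ multiplies $Q$ by at least $1+2M_{12}M_{21}$ on the cone $Q\ge0$, and $M^{-1}$ does the same on the cone $Q\le0$. By compactness this factor is uniformly greater than 1, and the return times are bounded. The cone criterion [8] gives uniform hyperbolicity.

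We now use two results, combined as in Ref. [11]. Suppose the maximal invariant set of a compact region is hyperbolic and lies in its interior. Young's theorem [9, Theorem 4] gives
$$\kappa=\min_\rho(\lambda_\rho-h_\rho), \tag{9}$$
where $\rho$ ranges over its invariant probability measures, $\lambda_\rho$ is the positive Lyapunov exponent and $h_\rho$ is the entropy. By Bowen and Ruelle [10, Theorem 5], this minimum is positive unless the set contains an attractor.

An attractor of a volume-preserving flow is both open and compact. This is impossible here, since the energy surface is connected and unbounded. ∎

The flow crosses the plane $x=0$ transversally almost everywhere. So the trapped points also have zero area in the $(y,p_y)$ exit basins of Ref. [4].

## V. ESCAPES IN THE $\beta$ PLANE

By Eq. (3), the energy increases from $E_N$ to infinity as $\beta$ goes from 0 to 1. It reaches a value $E>E_N$ at
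$$\beta_E=\Big[1-\tfrac14\big(\sqrt{1+8E_N/E}-1\big)^2\Big]^{1/2}.$$
We set $\beta_E=0$ if $E\le E_N$.

**Corollary.** *For every $E_N>0$, we have $F=1$ for $0<\beta\le\beta_{1/6}$ and $F=0$ for $\beta>\beta_{336}$. As $E_N\to0$,*
$$\Big(\frac2{336^2}+o(1)\Big)E_N^2\le1-\int_0^1F\,d\beta\le(72+o(1))E_N^2 .$$

This follows from Theorem 1 and $1-\beta_E\sim2E_N^2/E^2$. The escaping fraction, averaged over $\beta$, is thus exactly of second order in $E_N$.

Although trapping disappears at large $\beta$, the escape does not keep accelerating. Let $\langle T\rangle$ be the mean laboratory time spent in $D$ by the incoming Liouville flux. Let $\Lambda$ be the unstable multiplier of the orbit of Lemma 6.

**Theorem 2.** *Fix $E_N=v^2/2>0$. There are positive constants $C_1,C_2$ such that, as $\beta\to1$,*
$$\langle T\rangle\sim\frac\pi{10}\Big(5+2^{2/3}\!\int_0^{\pi/4}\!\frac{d\psi}{\cos^{2/3}\psi}\Big)\Big(\frac3{2v}\Big)^{1/3}(1-\beta^2)^{-1/6}, \tag{10}$$
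$$\Lambda\ge C_1\ln^2\gamma_0,\qquad0<\kappa\le C_2\,\gamma_0^{-1/3}\sqrt{\ln\gamma_0}. \tag{11}$$

*Proof.* In this limit $c\to v$ and $E\sim v^2\gamma_0$, so $Y\asymp\gamma_0^{1/3}$.

*Residence time.* Since $F=0$, almost every state over $D$ lies on a trajectory that enters and leaves. Hence $\langle T\rangle$ is the phase volume divided by the incoming flux, as in the classical exit-time formula [12]:
$$\langle T\rangle=\pi\int_D\gamma\,dx\,dy\Big/\int_{\partial D}|p|\,d\ell .$$
Both integrals are restricted to $W\ge0$.

Rescale lengths by $L\sim(3E/2)^{1/3}$. Then $W/L^3$ tends to $W_0=\frac23-x^2y+\frac13y^3$. The accessible part of the rescaled triangle has limiting area
$$\mathcal A=3+2^{2/3}\int_0^{\pi/4}\cos^{-2/3}\psi\,d\psi ,$$
and the boundary integral of $W_0$ equals 4. The divergence of $(x,y)W_0$ is $5W_0-2$, so the area integral of $W_0$ is $(4+2\mathcal A)/5$. Using $\gamma\sim W/c^2$ and $|p|\sim W/c$, we find $\langle T\rangle\sim\pi(2+\mathcal A)L/(10c)$. This is Eq. (10).

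*Multiplier.* Let the periodic orbit be at rest at $t=0$, and consider $|t|\le\varepsilon Y$ for a small fixed $\varepsilon$. The speed is below $c$, so $|x|\asymp y\asymp Y$ on this interval. Therefore
$$|p_x|\asymp|p|\asymp Y^2|t|,\qquad\gamma\asymp1+Y^2|t| .$$
In laboratory time, the coefficients of Eq. (7) satisfy
$$\frac{|\alpha|}\gamma\le\frac c\eta\Big(1+\frac{|Z|}{2x^2}\Big)\lesssim\frac1Y,\qquad\frac{k_1}\gamma\gtrsim\frac1{1+Y^2|t|},\qquad\frac{k_2}\gamma\gtrsim Y .$$
A bounded diagonal change of variables removes $\alpha$. All terms in the iterated-integral series of the transition matrix are then nonnegative. The second-order term shows that both diagonal entries are $\gtrsim Y^2\cdot Y^{-2}\ln Y=\ln Y$.

Each period contains two such intervals. The other two arcs have positive transition matrices of determinant 1, so the product of the diagonal entries of each is at least 1. The trace of the monodromy matrix is therefore $\gtrsim\ln^2Y$.

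*Decay rate.* By Eq. (9), $\kappa$ is at most the Lyapunov exponent $\lambda$ of this orbit. From a rest point to the axis, $|p_x|$ increases, so $\gamma\gtrsim1+Y^2\min(|t|,\varepsilon Y)$. The time average of $1/\gamma$ is thus $\lesssim Y^{-3}\ln Y$.

With $q=(x,y)$, the variational equations give $|\delta\dot q|\le|\delta p|/\gamma$ and $|\delta\dot p|\lesssim Y|\delta q|$. Gronwall's inequality for the norm $k|\delta q|+|\delta p|$ yields
$$\lambda\lesssim kY^{-3}\ln Y+Y/k .$$
Taking $k=Y^2/\sqrt{\ln Y}$ completes the proof. ∎

## VI. CONCLUSIONS AND DISCUSSION

We have proved that the relativistic Hénon-Heiles system has no islands of any size for $E\ge336$, whatever the value of $c$. This establishes, at every Newtonian energy, the disappearance of trapping at large $\beta$ that Ref. [4] inferred from simulations.

The limit $\beta\to1$ also has features with no Newtonian counterpart. The bounded orbits spread over a distance of order $\gamma_0^{1/3}$ while the speed saturates, and the decay rate tends to zero. So the increasing fit of Ref. [2] cannot extend to $\beta=1$. The divergence of $\Lambda$ shows that the derivative of the return map has no finite limit, which is why the estimates had to be made for each $c$ directly.

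The constant 336 comes from inequalities chosen to be checkable by hand, and it is far above the numerically observed threshold. For $E_N=0.17$ it requires $\gamma_0$ of about 990, whereas Ref. [4] sees the islands vanish near $\beta=0.5$, where $E\approx0.21$. We have not determined $F$ for $1/6<E<336$, which includes the islands and the fits reported there. A lower bound on $\kappa$ matching Eq. (11) also remains open.
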